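\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\ini}{\operatorname{in}}
\title{Three Pencils, and Quadrics of Small Rank\\ Containing a General Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the canonical bundle of a general curve is not a sum of three pencils. This settles a problem of Robu, who treated the case where the genus is even and one pencil has minimal degree. We deduce that the variety of linear series on a general curve, equipped with a quadric of rank at most $4$ containing the curve, is empty or has the expected dimension, for all $g$, $r$, and $d$.

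We also treat quadrics of arbitrary rank. For every line bundle $L$ on a general curve, every nonzero quadratic relation among the sections of $L$ has rank greater than $h^1(L)$. This bound is within two of the best possible.
\end{abstract}

\section{Introduction}

The Gieseker--Petri theorem \cite{gieseker} restricts how linear series on a general curve $C$ can be multiplied. For example, it implies that
\begin{equation}\label{petri}
h^1(A^{\otimes 2})=0 \quad\text{whenever}\quad h^0(A)\ge 2.
\end{equation}
Equivalently, no special linear series maps $C$ into a quadric of rank $3$.

For a \emph{general} linear series, the quadrics containing $C$ are counted by the Maximal Rank Theorem \cite{mrc}, and their ranks have been studied in \cite{kad, lian}. Statements about \emph{every} linear series, such as \eqref{petri}, are the subject of the Strong Maximal Rank Conjecture of Aprodu and Farkas \cite{af}. They include the theorem of Teixidor i Bigas that no series of degree at most $g+1$ satisfies a quadratic relation \cite{teixidor}, and the results of \cite{fjp, lotz} used to show that $\overline{M}_{22}$ and $\overline{M}_{23}$ are of general type. In this paper, we first find the exact analogue of \eqref{petri} for quadrics of rank $4$. Second, we prove a bound of the same kind in every rank.

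\medskip

More precisely, let $C$ be a general curve of genus $g$, and let $3\le k\le r+1$. Write
\[h=g-d+r,\qquad \rho=g-(r+1)h,\qquad D_k=k(r+1)-\binom k2 .\]
Thus $D_k$ is the dimension of the space of quadratic forms of rank $k$ in $r+1$ variables. Let $I^r_{d,k}(C)$ be the variety of pairs consisting of a linear series $(L,V)\in G^r_d(C)$ and a nonzero element, up to scale, of rank at most $k$ in
\[\ker\big(\Sym^2V\to H^0(L^{\otimes 2})\big).\]
By \eqref{petri}, its expected dimension is
\[\beta_k=\rho+D_k-1-(2d+1-g)=(k-2-h)(r+1)+2h-\binom k2 .\]

When $D_k\le 2d+1-g$, the \emph{Stratified Strong Maximal Rank Conjecture} of Robu \cite{robu} asserts that the image of $I^r_{d,k}(C)$ in $G^r_d(C)$ has dimension $\beta_k$, and is empty if $\beta_k<0$. Since $\beta_k<0$ for $h\ge k-2$, it predicts that a quadratic relation among sections of a line bundle $L$ has rank
\begin{equation}\label{predicted}
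k\ge h^1(L)+3.
\end{equation}
For $k=3$ this is \eqref{petri}. A quadric of rank $4$ expresses $L$ as a sum of two pencils, so for $k=4$ the problem is whether $K_C$ can be a sum of three pencils. The gonality of $C$ rules this out only for $g\le 9$ and $g=11$. Beyond that, the following was known:

\begin{thm}[Theorem~1.7 of \cite{robu}]
The canonical bundle of a general curve of genus $2a$ is not a sum of three pencils of which one has degree $a+1$.
\end{thm}

Robu also treats the case where one of the three pencils is general. Our first theorem solves the problem completely.

\begin{thm}\label{three}
Let $C$ be a general curve of any genus. There are no line bundles $A_1,A_2,A_3$ on $C$ with $h^0(A_\alpha)\ge2$ for all $\alpha$ and $A_1\otimes A_2\otimes A_3\simeq K_C$. Equivalently,
\[h^1(A\otimes B)\le1\quad\text{whenever}\quad h^0(A)\ge2\text{ and }h^0(B)\ge2.\]
\end{thm}

From this we deduce the dimension statement in rank $4$, for all degrees and genera:

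\begin{thm}\label{four}
Let $C$ be a general curve and $r\ge3$. If $h\ge2$, then $I^r_{d,4}(C)$ is empty. If $h\le1$, then every component of $I^r_{d,4}(C)$ has dimension
\[\beta_4=(r-1)(2-h)-2.\]
\end{thm}

\begin{rem}
For $r\ge4$, $h\le1$, and $g$ large, Theorem~1.6 of \cite{robu} produces a component of dimension $\beta_4$ in the image of $I^r_{d,4}(C)$ in $G^r_d(C)$. Theorem~\ref{four} excludes larger components. So the conjecture holds for $k=4$ in those cases, and in every genus when $h\ge2$.
\end{rem}

Our second goal is the following bound in arbitrary rank.

\begin{thm}\label{rank}
Let $C$ be a general curve. If some $(L,V)\in G^r_d(C)$ satisfies a quadratic relation of rank $k>0$, then
\[(r+1)h<D_k.\]
In particular, taking $V=H^0(L)$, we have $k\ge h^1(L)+1$.
\end{thm}

\begin{rem}
Theorem~\ref{rank} proves Robu's conjecture in every rank $k$ when $h\ge k$. It falls short of \eqref{predicted} by two: for $k\ge5$ we do not settle the cases $h=k-1$ and $h=k-2$. No bound better than \eqref{predicted} is possible. Indeed, fix $h\ge0$, let $k=h+3$, and take $r$ large and $g=(r+1)h$. Then $\rho=0$ and $\beta_k\ge0$. So the $2d+1-g$ linear conditions imposed by $C$ have a solution on the projective variety of quadrics of rank at most $k$.
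\end{rem}

We use limit linear series \cite{eh} on a chain of elliptic curves, as in \cite{welters, teixidor, lotz}; this is set up in Section~\ref{sec:degen}. To prove Theorem~\ref{three}, in Section~\ref{sec:three}, we follow along the chain the eight differentials obtained by multiplying sections of the three pencils. Their limits never have a simple pole at a node, and we count how often their orders can jump over this forbidden value. Section~\ref{sec:four} deduces Theorem~\ref{four} by the method of Fulton, Harris, and Lazarsfeld \cite{fhl}. For Theorem~\ref{rank}, in Section~\ref{sec:rank}, we follow the quadric together with all of its minors, in the spirit of complete quadrics \cite{dp}. We show that each elliptic component imposes a new condition on these data.

\paragraph{Note:} We work over $\cc$. Linear series may have base points. We assume $g\ge2$ in Sections~\ref{sec:degen}, \ref{sec:three}, and~\ref{sec:rank}, since Theorems~\ref{three} and~\ref{rank} are trivial otherwise.

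\section{The degeneration}\label{sec:degen}

Let $\mathcal M$ be the moduli space of tuples $(E,P,Q,v_P,v_Q)$, where $P\ne Q$ are points on a smooth curve $E$ of genus $1$, and $v_P,v_Q$ are nonzero tangent vectors at them. It is an irreducible variety of dimension $4$, defined over $\qq$. Choose $g$ complex points of $\mathcal M$ whose coordinates together have transcendence degree $4g$ over $\qq$. In particular, $Q_j-P_j$ is not torsion on $E_j$. Glue $Q_j$ to $P_{j+1}$ to form a chain.

Smooth this chain along an algebraic arc with local parameter $t$, whose first-order smoothing parameter at the $j$th node is $v_{Q_j}\otimes v_{P_{j+1}}$. The arc can be chosen to meet any given dense open subset of $M_g$. Hence, if certain linear series and relations exist on a general curve, we may assume that they exist on the generic fiber, after replacing $t$ by a root. We work over $R=\cc\{t\}$.

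Resolving the singularities of the total space inserts chains of rational curves at the nodes, so the central fiber is still a chain. Each component $Z$ has an initial point $P$ and a final point $Q$, with tangent vectors. On a rational component these come from coordinates $z$ at $P$ and $1/z$ at $Q$. At each node the family is $xy=t$, where $x$ and $y$ restrict to coordinates on the earlier and later component, dual to the chosen tangent vectors.

Let $(L,V)$ be a $g^r_d$ on the generic fiber. Let $\mathcal L_Z$ be an extension of $L$ of degree $d$ on $Z$ and $0$ on the other components. Put $\mathcal V_Z=V\cap H^0(\mathcal L_Z)$. The \emph{aspect} $V_Z=\mathcal V_Z/t\mathcal V_Z$ is a $g^r_d$ on $Z$. Define sequences
\[a_0<\dots<a_r\qquad\text{and}\qquad a'_0<\dots<a'_r\]
so that the vanishing orders of $V_Z$ are the $a_i$ at $P$, and the $d-a'_i$ at $Q$. After a further base change, no ramification point specializes to a node. The limit series is then \emph{refined} \cite[Section~2]{eh}: the sequence $a'$ of each component equals the sequence $a$ of the next.

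We will need the following standard description at a node.

\begin{lm}\label{basis}
Let $Z$ and $Z^+$ be consecutive components, with common sequence $(a_i)$ at their node. For suitable choices of $\mathcal L_Z$ and of local trivializations, there is a basis $\sigma_i$ of $\mathcal V_{Z^+}$ such that the $t^{-a_i}\sigma_i$ form a basis of $\mathcal V_Z$, and
\[\sigma_i=y^{a_i}\psi_i\ \text{ in }\mathcal L_{Z^+},\qquad t^{-a_i}\sigma_i=x^{d-a_i}\psi_i\ \text{ in }\mathcal L_Z,\]
where $\psi_i$ takes the value $1$ at the node.
\end{lm}

\begin{proof}
Take $\mathcal L_Z=\mathcal L_{Z^+}(dY)$, where $Y$ is the part of the chain after $Z$, given locally by $x=0$. By the theory of elementary divisors, there is a basis $\sigma_i$ of $\mathcal V_{Z^+}$ and there are integers $\alpha_i$ such that the $t^{-\alpha_i}\sigma_i$ form a basis of $\mathcal V_Z$. Their local expressions are $y^{\alpha_i}\psi_i$ and $x^{d-\alpha_i}\psi_i$ for some $\psi_i$. Both are regular, so $\psi_i$ is regular.

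The orders at the node of these two bases of the aspects are thus at least $\alpha_i$ and $d-\alpha_i$. They sum to at most $\sum a_i$ and $\sum(d-a_i)$ respectively. So equality holds throughout. Hence the $\psi_i$ are units and the $\alpha_i$ are the $a_i$ in some order. Now reorder and rescale.
\end{proof}

\section{Proof of Theorem~\ref{three}}\label{sec:three}

Suppose the canonical bundle of the generic fiber is a product of three line bundles carrying pencils, of degrees $d_1+d_2+d_3=2g-2$. On a component $Z$, write $a_{\alpha,0}<a_{\alpha,1}$ and $a'_{\alpha,0}<a'_{\alpha,1}$ for the sequences of the $\alpha$th pencil, and put
\[\delta_{\alpha,i}=a'_{\alpha,i}-a_{\alpha,i}.\]
Let $\gamma$ be the genus of the part of the chain before $Z$, and let $\gamma'=\gamma+g(Z)$. For $\epsilon\in\{0,1\}^3$, define
\[X(\epsilon)=\sum_\alpha a_{\alpha,\epsilon_\alpha}-2\gamma+1\qquad\text{and}\qquad X'(\epsilon)=\sum_\alpha a'_{\alpha,\epsilon_\alpha}-2\gamma'+1.\]
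The function $X'$ of each component is the function $X$ of the next.

\begin{lm}\label{gap}
We have $\delta_{\alpha,i}\ge0$, and $X$ and $X'$ never vanish. If $Z$ is elliptic, then moreover:
\begin{enumerate}
\item For each $\alpha$, at most one of $\delta_{\alpha,0}$ and $\delta_{\alpha,1}$ is zero.
\item If $\delta_{\alpha,\epsilon_\alpha}=0$ for all three $\alpha$, then $X(\epsilon)=1$ and $X'(\epsilon)=-1$.
\end{enumerate}
\end{lm}

\begin{proof}
A product of nonzero sections of the three aspects lies in the aspect of the canonical series, whose line bundle is $K_Z(2\gamma P+2(g-\gamma')Q)$. As a meromorphic differential on $Z$, it is a limit of holomorphic differentials on the nearby fibers. The vanishing cycles separate those fibers, so its residues at $P$ and $Q$ are zero. In particular it has no simple pole there. One such product has order $X(\epsilon)-1$ at $P$, and one has order $-X'(\epsilon)-1$ at $Q$. So $X(\epsilon)$ and $X'(\epsilon)$ are nonzero.

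Some nonzero section of the $\alpha$th aspect vanishes on $a_{\alpha,i}P+(d_\alpha-a'_{\alpha,i})Q$. Thus $\delta_{\alpha,i}\ge0$, and if equality holds this is its whole divisor. Since $Q-P$ is not torsion on an elliptic component, we obtain (1). In case (2), the product of the three sections is a differential whose divisor is $(X(\epsilon)-1)(P-Q)$. Hence $X(\epsilon)=1$, and $X'(\epsilon)=X(\epsilon)-2=-1$.
\end{proof}

To bound the number of $\epsilon$ at which the sign changes from negative to positive, we use a fact about the subsets of a three-element set.

\begin{lm}\label{cube}
Let $s\le2$ be an integer. Let $M_1,M_2,M_3$ be nonnegative integers with sum $T$, any two of which sum to at least $s$. Let $S$ be a family of subsets of $\{1,2,3\}$. For $I\in S$, let $j(I)$ be the largest size of a set $J$, disjoint from $I$, such that all sets between $I$ and $I\cup J$ lie in $S$. Suppose that
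\begin{equation}\label{face}
\sum_{\alpha\in I}M_\alpha\ge s+2+j(I)\qquad\text{for all }I\in S.
\end{equation}
Then $\#S\le T-2s$ if $s\le1$, and $\#S\le T-3$ if $s=2$.
\end{lm}

\begin{proof}
Write $n=\#S$. We abbreviate $\{1,2\}$ to $12$, and so on, and permute the indices freely.

\paragraph{\boldmath Case 1: $S$ contains disjoint sets $I$ and $I'$, possibly both empty.}
By \eqref{face}, we have $T-2s\ge4+j(I)+j(I')$. It therefore suffices, when $n\ge5$, to choose $I$ and $I'$ with $j(I)+j(I')\ge n-4$.
\begin{itemize}
\item Suppose $S$ contains $\emptyset$ and a singleton. Then $j(\emptyset)\ge1$, and $j(\emptyset)\ge2$ if $n\ge7$. Take $I=I'=\emptyset$.
\item Suppose $S$ has just one member $I$ of size at most $1$. Then $n=5$, and $S$ contains all larger sets. Take a pair $I'$ disjoint from $I$; it has $j(I')=1$.
\item Otherwise $\emptyset\notin S$, and $S$ contains at least two singletons. If it contains exactly two, it contains at least two pairs. If it contains three, it contains at least one pair. Either way two singletons have $j\ge1$, which suffices for $n\le6$. For $n=7$, every singleton has $j=2$.
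\end{itemize}

\paragraph{\boldmath Case 2: $S$ consists of $12$, $13$, $23$, and possibly $123$.}
Adding \eqref{face} over the three pairs gives $2T\ge3(s+n-1)$, with $n\in\{3,4\}$. If $s\le1$, then $T-2s\ge\lceil(3n-4)/2\rceil=n$. If $s=2$, then $T-3\ge(3n-3)/2\ge n$.

\paragraph{\boldmath Case 3: $S\subseteq\{1,12,13,123\}$.}
Every family not covered above has this form. Put $e=1$ if $s\ge1$, and $e=0$ otherwise. It suffices to show $T\ge s+n+e$. Note that $\max(M_2,M_3)\ge e$.

For $n=0$ the claim follows from $2T\ge\max(3s,0)$, and for $n=1$ from \eqref{face}. Let $n\ge2$. If $1\in S$, then $j(1)\ge n-2$, so $M_1\ge s+n$. If $1\notin S$ but $12,13\in S$, then both have $j=n-2$, so $M_1+\min(M_2,M_3)\ge s+n$. In either case we finish by adding $\max(M_2,M_3)$. The remaining possibility is $S=\{12,123\}$, where \eqref{face} gives $T\ge s+3$.
\end{proof}

\begin{prop}\label{step3}
Let $N$ and $N'$ be the numbers of $\epsilon$ at which $X$ and $X'$, respectively, are positive. Then
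\[N'-N\le\sum_{\alpha,i}\delta_{\alpha,i}-4g(Z).\]
\end{prop}

\begin{proof}
Put
\[m_\alpha=\min(\delta_{\alpha,0},\delta_{\alpha,1}),\qquad M_\alpha=|\delta_{\alpha,0}-\delta_{\alpha,1}|,\qquad s=2g(Z)-\sum m_\alpha .\]
With $T=\sum M_\alpha$, the desired inequality reads $N'-N\le T-2s$. If $s\ge1$, then $Z$ is elliptic and at least $s+1$ of the $m_\alpha$ vanish. The corresponding $M_\alpha$ are positive by Lemma~\ref{gap}(1). So in all cases, any two of the $M_\alpha$ sum to at least $s$.

For each $\alpha$, choose $i_\alpha$ with $\delta_{\alpha,i_\alpha}=m_\alpha$. Identify $\epsilon$ with the set $\{\alpha:\epsilon_\alpha\ne i_\alpha\}$. Let $S$ consist of those $\epsilon$ with $X(\epsilon)<0<X'(\epsilon)$. As $X$ never vanishes, $N'-N\le\#S$.

We check \eqref{face}. Suppose all sets between $I$ and $I\cup J$ lie in $S$, where $I\cap J=\emptyset$. Among them, let $\epsilon^-$ have all its $J$-coordinates equal to $0$, and let $\epsilon^+$ have them all equal to $1$. Since both sequences of each pencil are strictly increasing, $a'_{\alpha,0}-a_{\alpha,1}\le m_\alpha-1$. Therefore
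\[2\le X'(\epsilon^-)-X(\epsilon^+)\le\sum_{\alpha\in I}M_\alpha-s-\#J.\]

Lemma~\ref{cube} now gives the result if $s\le1$. If $s=2$, then $Z$ is elliptic and all $m_\alpha$ vanish. By Lemma~\ref{gap}(2), the sign changes from positive to negative at some $\epsilon$. So $N'-N\le\#S-1\le T-4$.
\end{proof}

To finish the proof of Theorem~\ref{three}, we sum Proposition~\ref{step3} over the chain. On the first component, $N=8$ and $\sum a_{\alpha,i}\ge3$. On the last, $N'=0$ and
\[\sum a'_{\alpha,i}\le\sum(2d_\alpha-1)=4g-7.\]
We obtain
\[-8\le(4g-7)-3-4g=-10,\]
a contradiction. The second form of the theorem follows by Serre duality.

\section{Theorem~\ref{three} implies Theorem~\ref{four}}\label{sec:four}

We first bound the family of pairs of pencils whose sum is special.

\begin{prop}\label{special}
On a general curve, let $W(a,b)\subseteq G^1_a\times G^1_b$ be the locus where the underlying line bundles satisfy $h^1(A\otimes B)>0$. Every component of $W(a,b)$ has dimension at most $a+b-g-2$.
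\end{prop}

\begin{proof}
We use induction on $d=a+b$. Suppose $Y$ is a component with $\dim Y\ge d-g-1$. Since $\dim(G^1_a\times G^1_b)=2(d-g-2)$, we have $d\ge g+3$ and $\dim Y\ge2$.

We claim that, after possibly exchanging the pencils, for every $p\in C$ some member of $Y$ has a base point at $p$ in its first pencil.

If $h^0(A)\ge3$ generically on $Y$, then $Y$ is closed under replacing the first pencil by any other pencil in $|A|$, and the claim is clear. So assume that both pencils are generically complete.

Suppose both projections of $Y$ have dimension at most $1$. Then both are curves and $d=g+3$, which forces $a=b$ and $\dim G^1_a=1$. The curve $G^1_a$ is irreducible \cite{fl, gieseker}, so $Y$ contains the diagonal. This contradicts \eqref{petri}.

We may thus choose a projective surface $Y'\subseteq Y$ whose map $\varphi$ to $\Pic^a(C)$ is generically finite onto its image. Normalize the Poincar\'e bundle to be trivial at $p$. The tautological rank $2$ bundle $\mathcal V$ on $Y'$ is a subbundle of $\varphi^*\mathcal E$, where $\mathcal E$ is the Picard bundle with fibers $H^0(A(np))$, for $n$ large. The dual of $\mathcal E$ is ample \cite{fl}. Hence the $\qq$-twist $\mathcal V^\vee\langle-\varepsilon\varphi^*\theta\rangle$ is nef for small rational $\varepsilon>0$, where $\theta$ is the theta class. Nef $\qq$-twisted bundles have nonnegative Chern classes \cite[Section~8.2]{laz}, so
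\[c_2(\mathcal V^\vee)\ge\varepsilon^2(\varphi^*\theta)^2>0.\]
Thus evaluation at $p$, which is a section of $\mathcal V^\vee$, vanishes somewhere. This proves the claim.

A base point at $p$ imposes two equations on $Y$. Removing it, we obtain a subset $Y_p\subseteq W(a-1,b)$ of dimension at least $\dim Y-2$. At a point of $Y_p$ with line bundles $A'$ and $B$, the bundle $K_C\otimes(A'\otimes B)^{-1}$ has a nonzero section vanishing at $p$. By Theorem~\ref{three}, this bundle has only one section up to scale. So each point of $W(a-1,b)$ lies in finitely many $Y_p$. Hence $\dim W(a-1,b)\ge\dim Y-1$, contradicting the inductive hypothesis.
\end{proof}

We now prove Theorem~\ref{four}. The variety $I^r_{d,4}(C)$ is locally cut out by $2d+1-g$ equations in a variety of pure dimension $\rho+D_4-1$. So its components have dimension at least $\beta_4$. There are no relations of rank $1$ or $2$, and it remains to bound those of ranks $3$ and $4$. Recall that $d-g=r-h$.

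A relation of rank $3$ comes from a pencil in some $|A|$ and an effective divisor $F$, with $L=A^{\otimes2}(F)$. These data depend on $d-g-2$ parameters and determine a $3$-dimensional subspace of $V$. By \eqref{petri}, $L$ is nonspecial, so $h\le0$. This locus therefore has dimension at most
\[(r-h-2)-(r-2)h=\beta_4-(r-2).\]

A relation of rank $4$ comes from two pencils, possibly with base points, with $L=A\otimes B$. They determine a $4$-dimensional subspace of $V$, and the choice of $V$ then depends on $(r-3)(h^1(L)-h)$ parameters. By Theorem~\ref{three}, we have $h\le h^1(L)\le1$. Where $h^1(L)=0$, the dimension is at most
\[2(r-h-2)-(r-3)h=\beta_4.\]
Where $h^1(L)=1$, Proposition~\ref{special} bounds it by
\[(r-h-2)+(r-3)(1-h)=\beta_4-(1-h)\le\beta_4.\]
This completes the proof.

\section{Proof of Theorem~\ref{rank}}\label{sec:rank}

Suppose $(L,V)$ is a $g^r_d$ on the generic fiber, and $q\in\Sym^2V$ is a relation of rank $k$. Write $D=D_k$. We will attach to each node a limit of $q$, and bound its transcendence degree over the moduli of the preceding components.

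\subsection*{Leading minors}

Let $q$ be any symmetric matrix of size $r+1$ and rank $k$ over the fraction field of $R$. For $1\le j\le k$, let $\eta_j\in\Sym^2\bigwedge^j\cc^{r+1}$ be the coefficient of the lowest power of $t$ in its matrix of $j\times j$ minors. Write
\[\lead(q)=(\eta_1,\dots,\eta_k),\]
and let $\mathcal Y$ be the set of all tuples obtained in this way.

The group $G=\mathrm{GL}_{r+1}$ acts on $\mathcal Y$. Let $H\subset G$ be the diagonal torus. Let $U$ be the unipotent group that adds to each basis vector $e_i$ a combination of later ones. Put $B=HU$, and let $B^-$ be the opposite Borel subgroup.

Given integers $a_0<\dots<a_r$, assign to $e_i$ the weight $a_i$. Let $\ini^-(\eta)$ and $\ini^+(\eta)$ be the tuples obtained by keeping only the terms of lowest, respectively highest, weight in each $\eta_j$.

\begin{lm}\label{orbits}
The set $\mathcal Y$ is a finite union of $G$-orbits, each of dimension $D$, and a finite union of $B$-orbits. All these orbits are defined over $\overline\qq$. The maps $\ini^\pm$ take $\mathcal Y$ to itself. Writing $\Phi(\xi)=\dim U\xi$, we have:
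\begin{enumerate}
\item If $\xi=\ini^-(\eta)$, then $\dim U\eta=\Phi(\xi)$ and $\dim B\eta=\Phi(\xi)+\dim H\xi$.
\item Each fiber of $\ini^-$ is a finite union of $U$-orbits.
\item If $\xi=\ini^+(\eta)$, then $\dim B^-\eta=D-\Phi(\xi)$.
\end{enumerate}
\end{lm}

\begin{proof}
A change of basis over $R$ puts $q$ in the form $\sum_{i<k}t^{n_i}e_i^2$. Group together the terms with equal exponents. Then $\lead(q)$ is equivalent to the data of a partial flag ending in a $k$-dimensional subspace, together with a nondegenerate element of $\Sym^2$ of each successive quotient. If these quotients have dimensions $k_1,\dots,k_p$, the $G$-orbit has dimension
\[k(r+1-k)+\sum_{i<j}k_ik_j+\sum_i\binom{k_i+1}2=D.\]
The group $B$ has finitely many orbits on flags, and the stabilizer of a flag surjects onto a product of Borel subgroups of the quotients. Each of these has finitely many orbits on nondegenerate symmetric forms. So there are finitely many $B$-orbits. As $\mathcal Y$ is defined over $\qq$, they are defined over $\overline\qq$.

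Put $\lambda(u)=\operatorname{diag}(u^{a_i})$. If $\eta=\lead(q)$, then $\ini^\pm(\eta)=\lead\big(\lambda(t)^{\mp1}\cdot q(t^n)\big)$ for large $n$. So $\ini^\pm(\eta)\in\mathcal Y$.

Let $\xi=\ini^-(\eta)$, and let $\mathfrak s_\eta$ and $\mathfrak s_\xi$ be the Lie algebras of the stabilizers in $G$. Rescaling the entries of a tuple does not change its stabilizer, and after such a rescaling $\lambda(u)\eta$ tends to $\xi$ as $u\to0$. Thus $\mathfrak s_\xi$ contains the limit of $\operatorname{Ad}\lambda(u)\,\mathfrak s_\eta$. They are equal, since both have codimension $D$. In other words, $\mathfrak s_\xi$ is the graded space spanned by the lowest weight parts of elements of $\mathfrak s_\eta$.

The Lie algebras of $U$, $H$, and $B$ are the parts of positive, zero, and nonnegative weight. This gives (1). The same argument for $\xi=\ini^+(\eta)$ gives $\dim B^-\eta=\dim B^-\xi$. This equals $D-\Phi(\xi)$ because $\mathfrak s_\xi$ is graded, which proves (3).

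Finally, $\ini^-$ is $U$-invariant and $H$-equivariant. By (1), the fibers of $B\eta\to H\xi$ have the same dimension as the $U$-orbits in them. This proves (2).
\end{proof}

Now return to our relation $q$, and fix a component $Z$. Taking leading minors with respect to the lattice $\mathcal V_Z$ gives a tuple $\eta^Z$ of tensors on $V_Z$. Its first entry is a nonzero quadratic relation among the sections of $V_Z$.

Trivialize $\mathcal L_Z$ at $P$. Call a basis of $V_Z$ \emph{normalized at $P$} if its members vanish there to orders $a_0,\dots,a_r$, with leading coefficient $1$ relative to $v_P$. Write $\eta^Z$ in such a basis, and set $\xi=\ini^-(\eta^Z)$ for the weights $a$. Similarly, write $\eta^Z$ in a basis normalized at $Q$, with orders $d-a'_0,\dots,d-a'_r$, and set $\xi'=\ini^+(\eta^Z)$ for the weights $a'$. The classes $[\xi]$ and $[\xi']$ modulo the scalar matrices in $G$ do not depend on the bases or trivializations.

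\begin{lm}\label{match}
After a further base change, the class $[\xi']$ of each component equals the class $[\xi]$ of the next.
\end{lm}

\begin{proof}
The two bases of Lemma~\ref{basis} restrict to normalized bases on both sides of the node. Let $q_{IJ}$ be the $j\times j$ minors of $q$ in the basis $\sigma_i$, and put $w_{IJ}=\sum_{i\in I}a_i+\sum_{i\in J}a_i$. In the basis $t^{-a_i}\sigma_i$, the minors are $t^{w_{IJ}}q_{IJ}$. Consider the function
\[u\longmapsto\min_{I,J}\big(\operatorname{ord}_tq_{IJ}+uw_{IJ}\big),\qquad 0\le u\le1.\]
Suppose it is affine. Then the terms attaining the minimum for $0<u<1$ are those of lowest weight among the terms attaining it at $u=0$. They are also those of highest weight among the terms attaining it at $u=1$. If this holds for all $j$, the two classes agree.

In general these functions are piecewise affine, with rational breakpoints. A base change of order $e$ inserts components indexed by $u\in\frac1e\mathbb Z\cap(0,1)$, with coordinates $z=y/t^u$. On such a component the sections $t^{-ua_i}\sigma_i$ restrict to the monomials $z^{a_i}$. So they serve as the bases of Lemma~\ref{basis} at the new nodes. It therefore suffices to take $e$ divisible by the denominators of all the breakpoints.
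\end{proof}

\subsection*{The condition imposed by an elliptic component}

Choose a basis $s_0,\dots,s_r$ of $V_Z$ which is normalized at $P$ and is also adapted to the vanishing flag at $Q$. Thus, for some permutation $\pi$,
\[\operatorname{ord}_Ps_i=a_i\qquad\text{and}\qquad\operatorname{ord}_Qs_i=d-a'_{\pi(i)}.\]
The section $s_i$ has $\delta_i=a'_{\pi(i)}-a_i\ge0$ further zeros.

Let $\mathcal S$ parametrize line bundles of degree $d$, trivialized at $P$, together with sections $s_0,\dots,s_r$ that have these orders and are normalized at $P$. If $Z$ is rational, the curve is kept fixed. If $Z$ is elliptic, \emph{we let it vary over all of $\mathcal M$}. Then $\mathcal S$ is irreducible and defined over $\qq$, and
\begin{equation}\label{dimS}
\dim\mathcal S=4g(Z)+\rho_Z,\qquad\text{where}\quad\rho_Z=\sum_i(a'_i-a_i)-r\,g(Z).
\end{equation}
Indeed, if $Z$ is rational then $s_i$ depends on $\delta_i$ parameters. If $Z$ is elliptic, each $s_i$ with $\delta_i>0$ varies in an open subset of $\pp^{\delta_i-1}$. At most one $\delta_i$ is zero, as $Q-P$ is not torsion. If one is zero, the line bundle is determined; otherwise it contributes one more parameter.

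\begin{lm}\label{norelation}
If $Z$ is elliptic, no nonzero quadratic form with constant coefficients vanishes on $(s_0,\dots,s_r)$ at every point of $\mathcal S$.
\end{lm}

\begin{proof}
Suppose $\sum c_{ij}s_is_j=0$ throughout $\mathcal S$. Rescaling $v_P$ multiplies each $s_i$ by the $a_i$th power of a scalar. So we may assume that $a_i+a_j$ is the same for all monomials in the relation. Then each index occurs in at most one monomial. There are at least two monomials, and at most one is a square, so at least three indices occur.

If an index $i$ with $\delta_i\ge2$ occurs, we can vary $s_i$ continuously while fixing the other sections, which is absurd. So every $s_i$ that occurs has divisor
\[a_iP+(d-a_i-1)Q+p_i\]
for a single point $p_i\ne P$, where $p_i=Q$ if $\delta_i=0$. In a limit where $p_i$ tends to $P$, the normalization makes $s_i$ unbounded. If $p_i$ tends to any other point, $s_i$ has a finite nonzero limit. We reach a contradiction by making exactly one monomial unbounded.

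Suppose none of $\delta_0,\dots,\delta_r$ is zero. We vary the line bundle so that one $p_i$ tends to $P$. The others do not, since $p_j-p_i\sim(a_j-a_i)(Q-P)$.

Suppose instead that $\delta_{i_0}=0$. For each index $i$ that occurs,
\[p_i-P\sim b_i(Q-P),\qquad\text{where}\quad b_i=a_i-a_{i_0}+1\ne0.\]
Let $b$ be the largest of these $|b_i|$. Since at least three indices occur, $b\ge2$. Let $Q-P$ tend to a torsion point of exact order $b$. The unbounded sections are then those with $b_i=\pm b$. If both signs occur, consider the common value $c$ of $b_i+b_j$ over the monomials. We have $c-b\ge-b$ and $c+b\le b$, so $c=0$, and these two sections lie in the same monomial. So in either case exactly one monomial is unbounded.
\end{proof}

\subsection*{Counting parameters}

Let $\kappa\subset\cc$ be the field generated over $\overline\qq$ by the points of $\mathcal M$ corresponding to the elliptic components before $Z$. Define $\kappa'$ in the same way, but including $Z$. By our choice of the chain, $\trdeg_\kappa\kappa'=4g(Z)$. Put
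\[\Psi=\trdeg_\kappa\kappa([\xi])+\Phi(\xi)\qquad\text{and}\qquad\Psi'=\trdeg_{\kappa'}\kappa'([\xi'])+\Phi(\xi').\]
By Lemma~\ref{match}, the number $\Psi'$ of each component is the number $\Psi$ of the next.

\begin{prop}\label{step5}
We have $\Psi'\le\Psi+\rho_Z-g(Z)$.
\end{prop}

\begin{proof}
Let $F$ be the algebraic closure of $\kappa([\xi])$ in $\cc$. Choose the trivialization at $P$ so that $\xi$ is defined over $F$. The basis $s=(s_i)$ is a point of $\mathcal S$, and in this basis $\eta^Z$ is a point $\eta\in\mathcal Y$. Let $B'$ be the Borel subgroup preserving the vanishing flag at $Q$. It is conjugate to $B^-$ by a permutation matrix. Put $\ell=\dim(U\cap B')$.

By Lemma~\ref{orbits}, the orbits $U\eta$ and $B'\eta$ are defined over $F$, and have dimensions $\Phi(\xi)$ and $D-\Phi(\xi')$. The Lie algebras of $U$ and $B'$ together span a subspace of codimension $\ell$ in that of $G$. So at every point of $Y=U\eta\cap B'\eta$, the tangent spaces of the two orbits span a space of dimension at least $D-\ell$. Consequently
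\[\dim Y\le\Phi(\xi)-\Phi(\xi')+\ell.\]

The point $(s,\eta)$ lies in the subvariety of $\mathcal S\times Y$ where the quadratic form $\eta_1$ vanishes on $s$. This subvariety is defined over $F$. If $Z$ is elliptic, Lemma~\ref{norelation} shows that each of its fibers over $Y$ is a proper closed subset of $\mathcal S$. Using \eqref{dimS}, we obtain
\begin{equation}\label{trdeg}
\trdeg_FF(s,\eta)\le4g(Z)+\rho_Z-g(Z)+\Phi(\xi)-\Phi(\xi')+\ell.
\end{equation}

Let $F'$ be the field generated by $F$, $\kappa'$, and $[\xi']$. It is contained in $F(s,\eta)$, and does not depend on the choice of $s$. The group $U\cap B'$ acts freely on the possible choices of $s$. Replacing $s$ by a very general translate, we may thus assume $\trdeg_{F'}F(s,\eta)\ge\ell$. Then \eqref{trdeg} gives
\[\trdeg_FF'\le4g(Z)+\rho_Z-g(Z)+\Phi(\xi)-\Phi(\xi').\]
The proposition follows, since
\[\trdeg_{\kappa'}\kappa'([\xi'])\le\trdeg_{\kappa'}F'=\trdeg_\kappa F+\trdeg_FF'-4g(Z).\qedhere\]
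\end{proof}

It remains to sum over the chain. On the first component, $\xi$ lies in an $H$-orbit defined over $\overline\qq$, namely the image of a $B$-orbit under $\ini^-$. Dividing by scalars and using Lemma~\ref{orbits}(1), we get
\[\Psi\le\dim H\xi-1+\Phi(\xi)\le D-1.\]
On the last component, $\Psi'\ge0$. Since the limit series is refined,
\[\sum_Z\rho_Z\le(r+1)d-r(r+1)-rg=\rho.\]
Proposition~\ref{step5} therefore gives
\[0\le D-1+\rho-g=D_k-1-(r+1)h,\]
which proves Theorem~\ref{rank}.

\end{document}
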